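\documentclass[runningheads]{llncs}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\mv}[1]{\mathrel{\stackrel{#1}{\rightarrow}}}
\newcommand{\wmv}[1]{\mathrel{\stackrel{#1}{\Longrightarrow}}}
\newcommand{\wf}{\sqsubseteq_{\rm WF}}
\newcommand{\wfe}{\equiv_{\rm WF}}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\cov}{\vartriangleleft}

\begin{document}

\mainmatter

\title{On Finite Bases for Weak Failures:\\ A Proof without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On Finite Bases for Weak Failures}
\institute{}
\maketitle

\begin{abstract}
Chen, Fokkink and van Glabbeek showed that BCCS has a finite basis modulo
the weak failures preorder, over finite as well as infinite alphabets. We
give a short, self-contained proof, which uses neither normal forms nor
the corresponding theorem for concrete failures. We also derive their
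finite basis for weak failures equivalence.
\end{abstract}

\section{Introduction}

Failures semantics \cite{BHR84} compares processes by the sequences of
actions they can perform and the actions they can refuse afterwards. Its
weak version abstracts from the silent action $\tau$. For closed terms,
a complete set of laws goes back to the work of De Nicola and Hennessy on
testing \cite{DH84,Hen88}. A \emph{finite basis} does more: it is a finite
set of sound laws that also proves all valid (in)equations between
\emph{open} terms. Finite alphabets are the difficult case, because one
cannot represent variables by fresh actions as in Groote's method
\cite{Gro90}.

Chen, Fokkink and van Glabbeek \cite{CFG09} found a finite basis for the
process algebra BCCS modulo the weak failures preorder, for every
alphabet. Their proof has three stages. First, nine derived laws bring
each term into a normal form, built from saturated families of sets of
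actions and variables. Next, the preorder is shown to pass to the subterms
of normal forms, by truncating an arbitrary closed substitution at a
suitable depth. Finally, normal forms are compared in six cases. The same
authors later gave a simpler proof \cite{CFG15}, which is the simplest
one we know of. It rests on a general transformation of axiomatizations
from concrete ($\tau$-free) to weak semantics. The transformation needs a
correctness proof, including the elimination of non-initial $\tau$'s, and
it takes as input the finite basis for concrete failures of Fokkink and
Nain \cite{FN05,CFLN08}. So the problem of handling variables over a finite
alphabet is passed on to that theorem.

Here we prove the theorem directly from the definitions. The proof rests
on two observations. The first is that one only needs substitutions that
map each variable to $\nil$ or to $b^n\nil$, for one action $b$ and a large
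$n$. A short execution that enters $b^n\nil$ cannot refuse $b$. Hence these
substitutions reveal the actions and variables on offer at \emph{every}
depth of a term, and no truncation is required
(Lem.~\ref{lem:semantic}). The second is that, to derive $t\pre u$,
neither term has to be normalized. It suffices to collect the summands
that $u$ can reach silently and that start like a summand of $t$. Their
sum $s$ is absorbed by $u$, and an induction on $t$ yields $t\pre s+u$
(Lem.~\ref{lem:derive}). These two lemmas and four elementary laws make up
the whole completeness proof. The size of the alphabet matters only in
its last step.

Several ingredients are borrowed. The axioms are those of \cite{CFG09}, and
the laws in Lem.~\ref{lem:laws} are variants of laws derived there. On
closed terms, our conditions in Def.~\ref{def:cover} amount to the familiar
comparison of traces and acceptance sets \cite{DH84,Hen88}. Locating a
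variable by substituting a long string of actions is a standard device
\cite{CFLN08,CFG09}. Substituting $\nil$ and $b\nil$ for variables is used
in \cite{CFG09} to compare the top levels of two normal forms; our first
observation is that $b^n\nil$ makes this test work at any depth. In
Sec.~\ref{sec:equiv} we pass from the preorder to the equivalence by
specializing the method of \cite{AFI07,FGP09,CFG08}. We prove everything
that we use. The separate results of \cite{CFG09} on impossible futures are
not considered.

\section{Preliminaries}

Fix a nonempty alphabet $A$ of visible actions $a,b,c$, a silent action
$\tau\notin A$, and a countably infinite set $V$ of variables $x,y,z$. With
$\alpha$ ranging over $A\cup\{\tau\}$, the terms of ${\rm BCCS}(A)$ are
\[ t ::= \nil \mid \alpha t \mid t+t \mid x~. \]
We use $s,t,u,v$ for terms, $p,q$ for closed terms, and $w$ for words in
$A^*$. The empty word is $\varepsilon$, and the empty sum is $\nil$.

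The term $\nil$ has no \emph{summands}, each of $x$ and $\alpha t$ is its own
only summand, and the summands of $t+u$ are those of $t$ and those of $u$.
There is a transition $t\mv{\alpha}t'$ exactly when $\alpha t'$ is a summand
of $t$. A term is \emph{stable} if it has no $\tau$-transition. The
reflexive-transitive closure of $\mv{\tau}$ is written $\Rightarrow$. For
$w=a_1\cdots a_k$ with $k\geq0$, we write $t\wmv{w}t'$ if
$t\Rightarrow\mv{a_1}\Rightarrow\cdots\mv{a_k}\Rightarrow t'$. As terms are
finite, each term reaches a stable one via $\Rightarrow$.

\begin{definition}[Weak summands]\rm
A \emph{weak summand} of $t$ is a summand, of the form $av$ or $x$, of some
$t'$ with $t\Rightarrow t'$. Its \emph{head} is $a$ or $x$, respectively.
The finite set $L(t)\subseteq A\cup V$ consists of the heads of the weak
summands of $t$, and $\mc{I}(t)=L(t)\cap A$.
\end{definition}
Note that $t\Rightarrow t'$ implies $L(t')\subseteq L(t)$.

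\begin{definition}[Weak failures]\rm
The set of \emph{weak failure pairs} of $p$ is
\[ \mc{F}(p)=\{(w,B)\mid B\subseteq A,\mbox{ and }p\wmv{w}p'
   \mbox{ for some $p'$ with }\mc{I}(p')\cap B=\emptyset\}~. \]
We put $p\wf q$ if $\mc{F}(p)\subseteq\mc{F}(q)$ and moreover $p$ is stable
or $q$ is unstable. For open terms, $t\wf u$ means that
$\rho(t)\wf\rho(u)$ for all closed substitutions $\rho$. We put $t\wfe u$
if $t\wf u$ and $u\wf t$.
\end{definition}

For a set $E$ of inequations, $E\vdash t\pre u$ means that $t\pre u$ follows
from substitution instances of members of $E$ by reflexivity, transitivity,
and closure under prefixing and $+$. An equation $t\approx u$ stands for
the two inequations $t\pre u$ and $u\pre t$. We call $E$ \emph{sound} if
$E\vdash t\pre u$ implies $t\wf u$, and \emph{ground-complete} if the
converse holds for closed terms. It is \emph{$\omega$-complete} if
$E\vdash t\pre u$ whenever $E\vdash\rho(t)\pre\rho(u)$ for all closed
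$\rho$. A \emph{finite basis} is a finite set with these three properties;
as usual, an axiom with an action parameter counts as one axiom. The same
terminology applies to equations and $\wfe$.

All our axiomatizations include
\[
\begin{array}{l@{\quad}rcl@{\qquad\quad}l@{\quad}rcl}
{\rm A1} & x+y &\approx& y+x & {\rm A3} & x+x &\approx& x\\
{\rm A2} & (x+y)+z &\approx& x+(y+z) & {\rm A4} & x+\nil &\approx& x~.
\end{array}
\]
These equate any two terms with the same set of summands, and we apply
them without mention.

\section{A Finite Basis for Weak Failures Semantics}

\subsection{Axioms for the Weak Failures Preorder}

The axioms are listed in Tab.~\ref{tab:preorder}. Axiom WF$_A$ exists only
for finite $A$; its variables $x_a$ and $y$ are all distinct. The following
three statements are Theorems 1--3 of \cite{CFG09}.

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}rcl}
WF1 & $ax+ay$ & $\approx$ & $a(\tau x+\tau y)$\\
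WF2 & $\tau(x+y)$ & $\pre$ & $\tau x+y$\\
WF3 & $x$ & $\pre$ & $\tau x+y$\\
WF$_A$ & $\sum_{a\in A}ax_a$ & $\pre$ & $\sum_{a\in A}ax_a+y$
\end{tabular}
\medskip
\caption{Axioms for the preorder}\label{tab:preorder}
\end{table}

\begin{theorem}\label{thm:ground}
For every alphabet, \mbox{\rm A1-4+WF1-3} is a sound and ground-complete
axiomatization of $\wf$.
\end{theorem}

\begin{theorem}\label{thm:infinite}
For infinite $A$, \mbox{\rm A1-4+WF1-3} is a finite basis for $\wf$.
\end{theorem}

\begin{theorem}\label{thm:finite}
For finite $A$, \mbox{\rm A1-4+WF1-3+WF}$_A$ is a finite basis for $\wf$.
\end{theorem}

From now on $E$ denotes A1-4+WF1-3, extended with WF$_A$ if $A$ is finite.
We begin with the routine check of soundness and with the laws that we
need.

\begin{lemma}\label{lem:sound}
If $E\vdash t\pre u$, then $t\wf u$.
\end{lemma}

\begin{proof}
The state $p'$ in the definition of $\mc{F}$ can always be taken stable.
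This gives the following description of $\mc{F}$.
\begin{itemize}
\item $\mc{F}(\tau p)=\mc{F}(p)$, and
 $\mc{F}(ap)=\{(\varepsilon,B)\mid B\subseteq A\setminus\{a\}\}\cup
 \{(aw,B)\mid(w,B)\in\mc{F}(p)\}$.
\item For $w\neq\varepsilon$, the pair $(w,B)$ is in $\mc{F}(p_1+p_2)$ iff
 it is in $\mc{F}(p_1)\cup\mc{F}(p_2)$.
\item The pair $(\varepsilon,B)$ is in $\mc{F}(p_1+p_2)$ iff it is in
 $\mc{F}(p_1)\cap\mc{F}(p_2)$, or in $\mc{F}(p_i)$ for an unstable $p_i$.
\end{itemize}
These clauses are monotone in the failure sets and in instability, so
prefixing and $+$ preserve $\wf$. It remains to check closed instances of
the axioms. The two sides of A1-4 have the same transitions. For WF1, both
sides are stable, and they have the same pairs because
$\mc{F}(\tau p+\tau q)=\mc{F}(p)\cup\mc{F}(q)$. In WF2 and WF3 the
right-hand side is unstable, and the clauses give
$\mc{F}(p+q)\subseteq\mc{F}(\tau p+q)$ and
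$\mc{F}(p)\subseteq\mc{F}(\tau p+q)$. The left-hand side of WF$_A$ is
stable, and its only pair with an empty word is $(\varepsilon,\emptyset)$,
which every process has; its other pairs survive the addition of a
summand.\qed
\end{proof}

\begin{lemma}\label{lem:laws}
The following are derivable from \mbox{\rm A1-4+WF1-3}:
\begin{enumerate}
\item[\rm(a)] $u'\pre u$ and $u+u'\approx u$, if $u\Rightarrow u'$;
\item[\rm(b)] $u+v\approx u$, if $v$ is a weak summand of $u$;
\item[\rm(c)] $\tau u\pre u$, if $u$ is unstable;
\item[\rm(d)] $a(\sum_{i=1}^k\tau v_i)\pre\sum_{i=1}^k av_i$, for $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both claims extend from single steps to sequences of steps, so let
$u\mv{\tau}u'$. By WF3, $u'\pre\tau u'+u\approx u$, and therefore
$u+u'\pre u$. By WF2,
$u\approx u+\tau(u'+u')\pre u+\tau u'+u'\approx u+u'$.

(b) Let $v$ be a summand of $u'$, where $u\Rightarrow u'$. By (a),
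$u+v\approx u+u'+v\approx u+u'\approx u$.

(c) Let $u\mv{\tau}u'$. By (a) and WF2,
$\tau u\approx\tau(u'+u)\pre\tau u'+u\approx u$.

(d) For $k=1$, use WF1 with $x$ and $y$ both replaced by $v_1$. The
induction step follows from
$a(x+\tau y)\pre a(\tau x+\tau y)\approx ax+ay$, which holds by WF3 and
WF1.\qed
\end{proof}

\subsection{Covering}

We now extract from $t\wf u$ two conditions that no longer mention
substitutions.

\begin{definition}[Covering]\rm\label{def:cover}
We say that $u$ \emph{covers} $t$, written $t\cov u$, if the following hold
whenever $t\wmv{w}t'$.
\begin{description}
\item[\rm(C1)] For each $\ell\in L(t')$ there is a path $u\wmv{w}u'$ with
 $\ell\in L(u')$.
\item[\rm(C2)] If $A\not\subseteq L(t')$, there is a path $u\wmv{w}u'$ with
 $L(u')\subseteq L(t')$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:semantic}
If $t\wf u$, then $t\cov u$, and $t$ is stable or $u$ is unstable.
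\end{lemma}

\begin{proof}
Choose $n$ larger than the length of every word that $t$ or $u$ can
perform. Given $b\in A$ and $X\subseteq V$, define
\[ \rho(x)=b^n\nil\mbox{ \ if }x\in X,\qquad
   \rho(x)=\nil\mbox{ \ if }x\notin X. \]
For any term $v$, the transitions of $\rho(v)$ are
$\rho(v)\mv{\alpha}\rho(v')$ for $v\mv{\alpha}v'$, together with
$\rho(v)\mv{b}b^{n-1}\nil$ if $v$ has a summand in $X$. So $\rho$ does not
affect stability, which proves the second claim. Moreover,
\begin{equation}\label{eq:initials}
\mc{I}(\rho(v))=
\begin{cases}
\mc{I}(v) & \mbox{if }L(v)\cap X=\emptyset,\\
\mc{I}(v)\cup\{b\} & \mbox{otherwise,}
\end{cases}
\end{equation}
and $\rho(v)\wmv{w}q$ holds iff one of the following does:
\begin{enumerate}
\item[(i)] $q=\rho(v')$, where $v\wmv{w}v'$;
\item[(ii)] $q=b^{n-k}\nil$ and $w=w'b^k$, where $1\leq k\leq n$ and
 $v\wmv{w'}v'$ for some $v'$ with $L(v')\cap X\neq\emptyset$.
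\end{enumerate}
Now let $t\wmv{w}t'$. We apply $\mc{F}(\rho(t))\subseteq\mc{F}(\rho(u))$ for
three choices of $\rho$.

\medskip\noindent
\emph{(C1) for an action $a\in L(t')$.} Take $X=\emptyset$ and any $b$. The
pair $(wa,\emptyset)$ belongs to $\rho(t)$, hence to $\rho(u)$. Only (i) is
possible, so $u$ can perform $wa$, as required.

\medskip\noindent
\emph{(C1) for a variable $x\in L(t')$.} Take $X=\{x\}$ and any $b$. The
pair $(wb^n,A)$ belongs to $\rho(t)$, hence to $\rho(u)$. The word $wb^n$ is
too long for $u$, so the witnessing path is of type (ii). Its last state
refuses $b$, so $k=n$. Thus $u\wmv{w}u'$ for some $u'$ with $x\in L(u')$.

\medskip\noindent
\emph{(C2).} Take $X=V\setminus L(t')$ and $b\in A\setminus L(t')$. By
(\ref{eq:initials}), the pair $(w,A\setminus\mc{I}(t'))$ belongs to
$\rho(t)$. Hence $\rho(u)\wmv{w}q$ for some $q$ with
$\mc{I}(q)\subseteq\mc{I}(t')$; in particular, $b\notin\mc{I}(q)$. This
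excludes (ii), since there $k\leq|w|<n$. So $q=\rho(u')$ with $u\wmv{w}u'$.
By (\ref{eq:initials}), $\mc{I}(u')\subseteq\mc{I}(t')$ and
$L(u')\cap X=\emptyset$. That is, $L(u')\subseteq L(t')$.\qed
\end{proof}

\begin{example}
The terms $t=x+b\nil$ and $u=x+bx$ violate (C2) at $t\mv{b}\nil$. Substituting
$b\nil$ for $x$ does not expose this, since $u$ then obtains the pair
$(b,A)$ from its summand $x$. After substituting $bb\nil$, only $t$ has this
pair.
\end{example}

\subsection{$\omega$-Completeness Proof}

\begin{lemma}\label{lem:derive}
Suppose that $t\cov u$, and that $t$ is stable or $u$ is unstable. Then
$E\vdash t\pre u$. If $u$ is closed, the derivation does not need
\mbox{\rm WF}$_A$.
\end{lemma}

\begin{proof}
We use induction on the size of $t$, for all $u$ at once, and omit
``$E\vdash$''.

Let $H\subseteq L(t)$ be the set of heads of the summands of $t$ of the form
$at'$ or $x$. For $\ell\in H$, let $u_\ell$ be the sum of all weak summands
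of $u$ with head $\ell$. By (C1) with $w=\varepsilon$, this sum is nonempty.
Put $s=\sum_{\ell\in H}u_\ell$. By Lem.~\ref{lem:laws}(b),
\begin{equation}\label{eq:absorb}
s+u\approx u~.
\end{equation}
So it suffices to derive $t\pre s+u$. First we bound each summand of $t$.
\begin{itemize}
\item For a summand $x$ we have $x\approx u_x$.
\item Consider a summand $at'$. Write $u_a=\sum_{i=1}^k av_i$, and let
 $v=\sum_{i=1}^k\tau v_i$. Then $t'\wmv{w}t''$ implies $t\wmv{aw}t''$, and
 $u\wmv{aw}u'$ implies $v\wmv{w}u'$. Hence $t'\cov v$. Also, $v$ is unstable,
 and it is closed if $u$ is. By induction $t'\pre v$, so
 $at'\pre av\pre u_a$ by Lem.~\ref{lem:laws}(d).
\item Consider a summand $\tau t'$. Then $u$ is unstable. Since
 $t'\wmv{w}t''$ implies $t\wmv{w}t''$, we have $t'\cov u$. By induction
 $t'\pre u$, so $\tau t'\pre\tau u\pre u$ by Lem.~\ref{lem:laws}(c).
\end{itemize}
If $t$ is unstable, these bounds add up to $t\pre s+u$, and we are done. If
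$t$ is stable, they add up to $t\pre s$, and $H=L(t)$. It remains to derive
$s\pre s+u$ in this case.
\begin{enumerate}
\item Suppose that $u\Rightarrow u'$ for some $u'$ with $L(u')\subseteq H$.
 Further $\tau$-steps preserve this inclusion, so we may take $u'$ stable.
 Each summand of $u'$ is then a weak summand of $u$ with head in $H$, and
 thus a summand of $s$. By Lem.~\ref{lem:laws}(a),
 \[ s\approx s+u'\pre s+u~. \]
\item Suppose there is no such $u'$. By (C2), $A\subseteq H$. So $A$ is
 finite, and $u$ is not closed, for otherwise $L(u)\subseteq A\subseteq H$.
 We may therefore use WF$_A$. For each $a\in A$, pick a summand $av_a$ of
 $s$. Then
 \[ \textstyle s\approx s+\sum_{a\in A}av_a\pre s+\sum_{a\in A}av_a+u
    \approx s+u~. \]
\end{enumerate}
In all cases $t\pre s+u$, so $t\pre u$ by (\ref{eq:absorb}).\qed
\end{proof}

\begin{proof}[of Theorems~\ref{thm:ground}--\ref{thm:finite}]
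Soundness is Lem.~\ref{lem:sound}. By Lemmas~\ref{lem:semantic}
and~\ref{lem:derive}, $t\wf u$ implies $E\vdash t\pre u$, and for closed terms
WF$_A$ is not needed. This gives ground-completeness. Finally, if
$E\vdash\rho(t)\pre\rho(u)$ for all closed $\rho$, then $t\wf u$ by
soundness, and hence $E\vdash t\pre u$.\qed
\end{proof}

\subsection{Weak Failures Equivalence}\label{sec:equiv}

Let $E'$ consist of A1-4 and the axioms in Tab.~\ref{tab:equiv}, where
WFE$_A$ is present only for finite $A$. In \cite{CFG09} this axiomatization
is obtained from $E$ by the general theorem of \cite{CFG08}. For
completeness we carry out the argument for the case at hand.

\begin{table}[t]
\centering
\begin{tabular}{l@{\quad}rcl}
WF1 & $ax+ay$ & $\approx$ & $a(\tau x+\tau y)$\\
WFE2 & $\tau(x+y)+\tau x$ & $\approx$ & $\tau x+y$\\
WFE3 & $ax+\tau(ay+z)$ & $\approx$ & $\tau(ax+ay+z)$\\
WFE$_A$ & $\tau(\sum_{a\in A}ax_a+z)+\tau(\sum_{a\in A}ax_a+y+z)$ &
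 $\approx$ & $\tau(\sum_{a\in A}ax_a+y+z)$
\end{tabular}
\medskip
\caption{Axioms for the equivalence}\label{tab:equiv}
\end{table}

\begin{corollary}
$E'$ is a finite basis for $\wfe$. It remains ground-complete without
\mbox{\rm WFE}$_A$.
\end{corollary}

\begin{proof}
For soundness we derive the new axioms from $E$. By WF3 and
Lem.~\ref{lem:laws}(c), $\tau x\pre\tau(\tau x+y)\pre\tau x+y$. Together with
WF$_A$, this gives WFE$_A$. For WFE2 and WFE3, one direction follows from
WF2. The other directions are
\[
\begin{array}{rcccl}
\tau x+y &\pre& \tau x+\tau(x+y)+y &\approx& \tau x+\tau(x+y)~,\\
ax+\tau(ay+z) &\pre& ax+\tau(ax+ay+z) &\approx& \tau(ax+ay+z)~.
\end{array}
\]
Both lines end with Lem.~\ref{lem:laws}(b), and the second uses
$ay\pre a(\tau x+\tau y)\approx ax+ay$.

For completeness, write $t\leq u$ if $E'\vdash t+u\approx u$. By A1-4 this
is a preorder that is preserved by $+$, and $t\leq u\leq t$ implies
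$E'\vdash t\approx u$. From WFE2 we obtain
\begin{equation}\label{eq:two}
x\leq\tau x\qquad\mbox{and}\qquad\tau(x+y)\leq\tau x+y~,
\end{equation}
the former by substituting $x$ for $y$. If $u\mv{\tau}u'$, then
$u'\leq\tau u'\leq u$, so that in $E'$ we have
$u\leq\tau u\approx\tau(u'+u)\leq\tau u'+u\approx u$. Hence
\begin{equation}\label{eq:unstable}
E'\vdash\tau u\approx u\quad\mbox{for unstable }u~.
\end{equation}
We claim that $E\vdash t\pre u$ implies both $t\leq u$ and, for all terms $v$,
$\tau(t+v)\leq\tau(u+v)$. We use induction on the derivation. Reflexivity,
transitivity, closure under $+$, and instances of A1-4 and WF1 are
immediate. The remaining cases are as follows.
\begin{itemize}
\item For an instance of WF2, the first part is (\ref{eq:two}). The second
 follows from the first by (\ref{eq:unstable}), as both sides of WF2 are
 unstable.
\item For an instance of WF3, (\ref{eq:two}) gives $t\leq\tau t\leq u$ and
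 $\tau(t+v)\leq\tau t+v\leq u+v\leq\tau(u+v)$.
\item For an instance of WF$_A$, the first part holds by A1-4, and the
 second by WFE$_A$.
\item Suppose $\alpha t\pre\alpha u$ is inferred from $t\pre u$. By induction,
 with $v=\nil$, we have $\tau t\leq\tau u$. For $\alpha=\tau$ this is the
 first part, and the second follows by (\ref{eq:unstable}). For $\alpha=a$,
 WF1 gives $at+au\approx a(\tau t+\tau u)\approx a(\tau u+\tau u)\approx au$,
 so $at\leq au$. Then by WFE3,
 \[ \tau(at+v)\leq au+\tau(at+v)\approx\tau(au+at+v)\approx\tau(au+v)~. \]
\end{itemize}
Now let $t\wfe u$. Then $E$ derives $t\pre u$ and $u\pre t$, so
$t\leq u\leq t$ by the claim, and $E'\vdash t\approx u$. With soundness, this
also gives $\omega$-completeness. For closed $t$ and $u$ the derivations in
$E$ can avoid WF$_A$, and then WFE$_A$ is not used.\qed
\end{proof}

\end{document}
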